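\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{H}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\tX}{\bar X}
\newcommand{\siglo}{\underline{\sigma}_\gamma}
\newcommand{\sigup}{\bar{\sigma}_\gamma}
\newcommand{\nuc}[1]{\|#1\|_{\sigma,1}}
\newcommand{\fro}[1]{\|#1\|_{\sigma,2}}
\newcommand{\op}[1]{\|#1\|_{\sigma,\infty}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Optimal Rates for Low Rank Matrix Completion\\ with Exponential Family Noise and Arbitrary Sampling}
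\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of an $m_1\times m_2$ matrix of rank $r$ from $n$ randomly located observations drawn from a natural exponential family. We show that the minimax prediction risk in squared Hellinger distance is of order $r(m_1+m_2)/n$, with no logarithmic factor. The upper bound follows from an oracle inequality with a numerical constant. It holds for every family, every unknown sampling distribution and every sample size, and the entries need not be bounded. For bounded entries we deduce the minimax Frobenius risk of each family, up to numerical constants, throughout the regime $n\le m_1m_2$. This risk is linear in the non-uniformity parameter of the sampling, whereas the known bounds for nuclear norm estimators are quadratic in it. The estimator behind these results is not known to be efficiently computable. We therefore also analyse the nuclear norm penalized likelihood estimator, and remove the logarithm from its risk bound without any condition on the sample size.
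\end{abstract}

\section{Introduction}

Matrix completion asks for an estimate of a large matrix when only a few of its entries have been measured, with noise. In recommendation and similar applications the measurements are often binary or integer valued, and some entries are measured far more often than others. One would thus like guarantees that depend as little as possible on the noise and on the sampling.

We work in the model of \citet{Lafond15}. Indexes $\omega_1,\dots,\omega_n$ are drawn independently from a distribution $\Pi$. The observation $Y_i$ follows an exponential family distribution whose natural parameter is the entry $\tX_{\omega_i}$ of an unknown $m_1\times m_2$ matrix of rank at most $r$. Write $M=m_1\vee m_2$, $m=m_1\wedge m_2$ and $d=m_1+m_2$. Suppose that the entries are bounded by $\gamma$, and that the noise is sub-exponential with variance in $[\siglo^2,\sigup^2]$. Suppose also that each entry has probability at least $1/(\mu m_1m_2)$, and each row and column at most $\nu/m$. For the nuclear norm penalized likelihood estimator $\hat X$, and under a lower bound on $n$, \citet[Theorem~6]{Lafond15} gives with high probability
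\begin{equation}\label{eq:lafond}
\frac{\fro{\hat X-\tX}^2}{m_1m_2}\le C\mu^2\max\left[\Big(\frac{c_\gamma\sigup^2}{\siglo^4}+1\Big)\frac{\nu rM\log d}{n},\ \frac{\gamma^2}{\mu}\sqrt{\frac{\log d}{n}}\right],
\end{equation}
where $\fro{\cdot}$ is the Frobenius norm and $c_\gamma$ depends on the tails of the noise. This extends results of \citet{KLT11}, \citet{NW12} and \citet{Klopp14} for additive noise. The accompanying lower bound is of order $\min\{\gamma^2,rM/(n\sigup^2)\}$.

Later work removed the logarithm under further conditions. When each entry is observed at most once, \citet{AK19} obtain for exponential families a bound of order $\mu^2(\nu+m\log^3(d)/n)\,rM/n$, in our notation. Its dependence on $\siglo$ is that of \eqref{eq:lafond}. For sampling with replacement and additive sub-Gaussian noise, \citet{LW24} obtain the order $\mu^2rM/n$. They need $\nu$ bounded, $n\gtrsim m\log^4(d)\log(nd)$, and entry probabilities $O(1/(m\log^3d))$. The bounds we know of for arbitrary $\Pi$ all keep a logarithm. \citet{MA15} obtain $rM\log(m)/n$ for additive noise and bounded factors, and ask whether the logarithm is needed. The results of \citet{BC20} on VC classes give the Hellinger rate $(rM/n)(1+\log_+(n/(rM)))$ for every exponential family.

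Our main result is that the Hellinger rate is $rM/n$, with a numerical constant and no assumption on the family, the sampling or the size of the entries. The estimator is given neither $r$ nor $\Pi$, and it satisfies an oracle inequality under misspecification. As a consequence, the right-hand side of \eqref{eq:lafond} can be replaced, for this estimator, by
\begin{equation}\label{eq:new}
C\mu\Big(\gamma^2+\frac1{\siglo^2}\Big)\frac{rM}{n}.
\end{equation}
A refinement of \eqref{eq:new} matches our lower bound for every family and all $\gamma$, $\mu$ and $r$, as long as $n\le\mu m_1m_2$. The main new tool is a covering bound for truncated polynomial maps which does not depend on the number of observations.

We do not know how to compute this estimator in polynomial time, so we also return to the convex estimator $\hat X$. We show that it attains the order $\mu^2\nu rM/n$ for every $n$, with no assumption beyond those of \eqref{eq:lafond}. When $\Pi$ is known, a variant of it attains the order $\mu rM/n$.

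Section~\ref{sec:model} describes the model. Section~\ref{sec:general} treats arbitrary sampling, Section~\ref{sec:convex} the convex estimator and Section~\ref{sec:low} the lower bounds. The theorems are proved in Section~\ref{sec:proofs}, using auxiliary results that are established in the Appendix.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and $\log_+=\max(\log,0)$. The nuclear, Frobenius and operator norms are $\nuc{\cdot}$, $\fro{\cdot}$ and $\op{\cdot}$. The largest absolute entry of $X$ is $\|X\|_\infty$, and $\|\cdot\|$ is the Euclidean or $L^2$ norm. We abbreviate $X_{\omega_i}$ to $X_i$. For $r\ge1$ we set
\[
\mathcal F(r,\gamma)=\{X\in\RR^{m_1\times m_2}:\ \rk(X)\le r,\ \|X\|_\infty\le\gamma\}.
\]
The sequence $\varepsilon=(\varepsilon_i)$ consists of Rademacher variables, independent of each other and of everything else. The letters $C$ and $c$ denote positive numerical constants which may change from line to line.

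\section{Main results}

\subsection{Model Specification}\label{sec:model}
Let $\mathsf b$ be a $\sigma$-finite measure on $\RR$ which is not concentrated at one point, and let $G(x)=\log\int\rme^{xy}\,\mathsf b(dy)$. Let $I$ be a non-degenerate interval, bounded or not, in the interior of $\{G<\infty\}$. The associated exponential family is
\[
Q_x(dy)=\exp(xy-G(x))\,\mathsf b(dy),\qquad x\in I.
\]
The function $G$ is smooth and convex on $I$, and $Q_x$ has mean $G'(x)$ and variance $G''(x)$.

We observe i.i.d.\ pairs $(\omega_i,Y_i)_{i=1}^n$ with $n\ge3$. The index $\omega_i$ has distribution $\Pi=(\pi_\omega)$ on $[m_1]\times[m_2]$. Given $\omega_i=\omega$, the variable $Y_i$ has distribution $P_\omega$. We say that the model is \emph{well specified with parameter $\tX$} if $P_\omega=Q_{\tX_\omega}$ for all $\omega$.

Let $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$ be the squared Hellinger distance. Within the family it equals
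\begin{equation}\label{eq:hell}
h^2(x,x'):=h^2(Q_x,Q_{x'})=1-\exp\Big(G\Big(\frac{x+x'}2\Big)-\frac{G(x)+G(x')}2\Big).
\end{equation}
Since $G'$ is increasing, $h^2(x,x')$ increases as $x'$ moves away from $x$ in either direction. The prediction loss of a matrix $X\in I^{m_1\times m_2}$ is
\[
h_\Pi^2(X,P)=\sum_\omega\pi_\omega\,h^2(Q_{X_\omega},P_\omega).
\]
Similarly, $h^2_\Pi(X,X')=\sum_\omega\pi_\omega h^2(X_\omega,X'_\omega)$.

\subsection{General Matrix Completion}\label{sec:general}
Our estimator is the median of three rank penalized $\rho$-estimators, in the sense of \citet{BB18}. To avoid measurability questions, fix a countable set $\mathcal X\subset I^{m_1\times m_2}$ which contains, for each $r$, a dense subset of $\{X\in I^{m_1\times m_2}:\rk(X)\le r\}$. Put $N=\lfloor n/3\rfloor$ and
\[
\df(X)=(\rk(X)\vee1)\,d,\qquad f_{x,x'}(y)=\tanh\Big(\frac{(x'-x)y-G(x')+G(x)}4\Big).
\]
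For a numerical constant $\kappa$, fixed in Section~\ref{sec:proof1}, define
\[
T(X,X')=\sum_{i=1}^Nf_{X_i,X'_i}(Y_i),\qquad
\Upsilon(X)=\sup_{X'\in\mathcal X}\{T(X,X')-\kappa\df(X')\}+\kappa\df(X).
\]
Let $\tilde X^1$ be the first element of $\mathcal X$, in a fixed enumeration, such that $\Upsilon(\tilde X^1)\le\inf_{\mathcal X}\Upsilon+1$. Define $\tilde X^2$ and $\tilde X^3$ in the same way from the next two blocks of $N$ observations, and set
\[
\tilde X_\omega=\operatorname{median}(\tilde X^1_\omega,\tilde X^2_\omega,\tilde X^3_\omega).
\]

\begin{theorem}\label{th:main}
For every exponential family, every interval $I$, every $\Pi$, all distributions $(P_\omega)$ and all $t\ge0$, with probability at least $1-\rme^{-t}$,
\[
h_\Pi^2(\tilde X,P)\le C\left[\inf_{X\in I^{m_1\times m_2}}\Big\{h_\Pi^2(X,P)+\frac{(\rk(X)\vee1)M}{n}\Big\}+\frac tn\right].
\]
In particular, if the model is well specified and $\rk(\tX)\le r$ with $r\ge1$, then $h^2_\Pi(\tilde X,\tX)\le C(rM+t)/n$ with the same probability.
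\end{theorem}
\begin{proof}See Section~\ref{sec:proof1}.\end{proof}

For the Frobenius risk we take $I=[-\gamma,\gamma]$. We use the following conditions on the curvature and on the sampling.

\begin{assumption}\label{H1}
There is $\siglo>0$ such that $G''\ge\siglo^2$ on $[-\gamma,\gamma]$.
\end{assumption}
\begin{assumption}\label{H2}
There is $\mu\ge1$ such that $\pi_\omega\ge1/(\mu m_1m_2)$ for all $\omega$.
\end{assumption}

The exact dependence of the risk on the family is described by the modulus
\begin{equation}\label{eq:Psi}
\Psi(\epsilon)=\sup_{x\ne x'\in[-\gamma,\gamma]}(x-x')^2\min\Big\{1,\frac{\epsilon}{h^2(x,x')}\Big\}.
\end{equation}

\begin{theorem}\label{th:frob}
Let $I=[-\gamma,\gamma]$ and let the model be well specified with $\tX\in\mathcal F(r,\gamma)$. The following statements hold with probability at least $1-\rme^{-rd}$.
\begin{enumerate}
\item[(i)] Under H\ref{H2} alone, $\ \fro{\tilde X-\tX}^2/(m_1m_2)\le C\,\Psi(\mu rM/n)$.
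\item[(ii)] Under H\ref{H1} alone, $\ \sum_\omega\pi_\omega(\tilde X_\omega-\tX_\omega)^2\le C(\gamma^2+\siglo^{-2})\,rM/n$.
\item[(iii)] Under H\ref{H1} and H\ref{H2},
\[
\frac{\fro{\tilde X-\tX}^2}{m_1m_2}\le C\min\Big\{\gamma^2,\ \mu\Big(\gamma^2+\frac1{\siglo^2}\Big)\frac{rM}n\Big\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{th:main} with $t=rd$ gives $h_\Pi^2(\tilde X,\tX)\le CrM/n$. By \eqref{eq:Psi} we have $(x-x')^2\le\Psi(\epsilon)(1+h^2(x,x')/\epsilon)$. Averaging over the entries with $\epsilon=\mu rM/n$ and using H\ref{H2} proves (i). Under H\ref{H1}, the exponent in \eqref{eq:hell} is at most $-\siglo^2(x-x')^2/8$. Since $1-\rme^{-u}\ge u/(1+u)$ for $u\ge0$, we get
\[
(x-x')^2\le(8\siglo^{-2}+4\gamma^2)\,h^2(x,x').
\]
This proves (ii). Finally, (iii) follows from (ii), H\ref{H2} and $\|\tilde X-\tX\|_\infty\le2\gamma$.
\end{proof}

\begin{remark}
Compared with \eqref{eq:lafond}, statement (iii) has no logarithm and no term in $n^{-1/2}$. The factor $\mu^2\nu$ becomes $\mu$, and $\sigup^2/\siglo^4$ becomes $1/\siglo^2$. These last two gains also hold relative to \citet{AK19}. The term $\gamma^2rM/n$ is not displayed in \eqref{eq:lafond}, but it is unavoidable (see Remark~\ref{rem:examples}).
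\end{remark}

\subsection{Matrix Completion with nuclear norm penalization}\label{sec:convex}
The estimator in \eqref{eq:lafond} is
\begin{equation}\label{eq:convex}
\hat X\in\argmin_{\|X\|_\infty\le\gamma}\ \frac1n\sum_{i=1}^n\big(G(X_i)-X_iY_i\big)+\lambda\nuc X.
\end{equation}
We analyse it under the two remaining assumptions of \citet{Lafond15}.

\begin{assumption}\label{H3}
There is $\nu\ge1$ such that every row and every column has probability at most $\nu/m$ under $\Pi$.
\end{assumption}
\begin{assumption}\label{H4}
There is $\delta_\gamma>0$ such that $\int\exp(|y-G'(x)|/\delta_\gamma)\,Q_x(dy)\le\rme$ for all $|x|\le\gamma$.
\end{assumption}

\begin{theorem}\label{th:convex}
Assume H\ref{H1}--H\ref{H4}, and let the model be well specified with $\tX\in\mathcal F(r,\gamma)$. Take $\lambda=88\,\delta_\gamma\sqrt{\nu/(mn)}$. For every $n\ge1$, with probability at least $1-2\rme^{-d}$,
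\[
\frac{\fro{\hat X-\tX}^2}{m_1m_2}\le C\mu^2\nu\Big(\gamma^2+\frac{\delta_\gamma^2}{\siglo^4}\Big)\frac{rM}n.
\]
\end{theorem}
\begin{proof}See Section~\ref{sec:proof2}.\end{proof}

\begin{remark}
The earlier analyses of \eqref{eq:convex} require $\lambda$ to dominate the operator norm of the score. With $\lambda$ of the above order, this can fail for sparse samples. We only show that the score has a small operator norm after a correction, and the correction is absorbed by the curvature and by the constraint $\|X\|_\infty\le\gamma$.
\end{remark}

When $\Pi$ is known, keep the $i$-th observation with probability $1/(\mu m_1m_2\pi_{\omega_i})$, independently for each $i$. Let $\check X$ be the estimator of Theorem~\ref{th:convex} computed from the $n'$ observations kept, with $\nu=1$. Set $\check X=0$ if $n'=0$.

\begin{corollary}\label{cor:known}
Assume H\ref{H1}, H\ref{H2} and H\ref{H4}, and let the model be well specified with $\tX\in\mathcal F(r,\gamma)$. With probability at least $1-3\rme^{-d}$,
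\[
\frac{\fro{\check X-\tX}^2}{m_1m_2}\le C\mu\Big(\gamma^2+\frac{\delta_\gamma^2}{\siglo^4}\Big)\frac{rM}n.
\]
\end{corollary}
\begin{proof}
The left-hand side is at most $4\gamma^2$, so we may assume $n\ge8\mu d$. The variable $n'$ is binomial with parameters $n$ and $1/\mu$, hence $n'\ge n/(2\mu)$ with probability at least $1-\rme^{-d}$. Given $n'$, the observations kept are i.i.d.\ with uniform indexes. Theorem~\ref{th:convex} applies to them with $\mu=\nu=1$.
\end{proof}

We leave open whether the bound of Theorem~\ref{th:frob}(iii) can be attained in polynomial time, in particular when $\Pi$ is unknown.

\subsection{Lower Bound}\label{sec:low}
Let $h_I^2=\sup_{x,x'\in I}h^2(x,x')$. Let $\Psi_*$ be the supremum in \eqref{eq:Psi} for $\epsilon=\mu rM/n$, restricted to the pairs with $h^2(x,x')\le\mu m_1m_2/n$. Since $h^2\le1$,
\[
\Psi_*=\Psi(\mu rM/n)\qquad\text{whenever }n\le\mu m_1m_2.
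\]
Below, the model is well specified. The infima run over all estimators $X^\star$ with entries in $I$, which may depend on $\Pi$ and $r$.

\begin{theorem}\label{th:low}
The following holds for every exponential family, all $m_1,m_2\ge2$, all $1\le r\le m$ and all $n$.
\begin{enumerate}
\item[(i)] For uniform sampling and every $I$,
\[
\inf_{X^\star}\ \sup_{\tX\in I^{m_1\times m_2},\,\rk(\tX)\le r}\PP_{\tX}\Big(h_\Pi^2(X^\star,\tX)\ge c\min\Big\{h_I^2,\frac{rM}n\Big\}\Big)\ge2^{-11}.
\]
\item[(ii)] For $I=[-\gamma,\gamma]$ and every $\mu\ge1$, there is a distribution $\Pi$ satisfying H\ref{H2} such that
\[
\inf_{X^\star}\ \sup_{\tX\in\mathcal F(r,\gamma)}\PP_{\tX}\Big(\frac{\fro{X^\star-\tX}^2}{m_1m_2}\ge c\,\Psi_*\Big)\ge2^{-11}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:proof3}.\end{proof}

Thus, for the least favourable $\Pi$, the minimax Hellinger rate of every family is $\min\{h_I^2,rM/n\}$ for all $n$. Under H\ref{H2}, the minimax Frobenius rate is $\Psi(\mu rM/n)$ for all $n\le\mu m_1m_2$. Beyond that range every entry is observed more than once on average, and we do not claim that $\Psi$ gives the exact dependence on the family.

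\begin{remark}\label{rem:examples}
Put $\epsilon=\mu rM/n$.

For observations $\mathcal N(x,\sigma^2)$, dividing by $\sigma^2$ gives a family with $G(x)=x^2/(2\sigma^2)$. By \eqref{eq:hell}, $\Psi(\epsilon)$ is of order $\min\{\gamma^2,(\gamma^2+\sigma^2)\epsilon\}$. For $n\le\mu m_1m_2$, the correct factor is therefore $\gamma^2\vee\sigma^2$. The lower bound of \citet{KLT11} has $\gamma^2\wedge\sigma^2$.

For the Bernoulli and Poisson families, $\rme^{-\gamma}/4\le G''(x)\le\rme^x$ on $[-\gamma,\gamma]$. Suppose $\rme^\gamma\epsilon\le\min\{1,\gamma^2\}$. The pair $x=-\gamma$, $x'=x+\sqrt{\rme^\gamma\epsilon}$ satisfies $h^2(x,x')\le\epsilon\le\mu m_1m_2/n$, so $\Psi_*\ge\rme^\gamma\epsilon$. With Theorem~\ref{th:frob}(iii), the minimax rate is $\rme^\gamma\mu rM/n$, with no upper limit on $n$. In comparison, the factor $\sigup^2/\siglo^4$ in \eqref{eq:lafond} is of order $\rme^{2\gamma}$ for Bernoulli and $\rme^{3\gamma}$ for Poisson observations.
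\end{remark}

\section{Proofs of main results}\label{sec:proofs}
A sum $S$ of independent $[0,1]$-valued variables satisfies $\EE\rme^S\le\rme^{2\EE S}$. Hence
\begin{equation}\label{eq:chernoff}
\PP(S>2\EE S+t)\le\rme^{-t}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:proof1}
Fix $X^\circ\in\mathcal X$ and put $K=Nh_\Pi^2(X^\circ,P)+\df(X^\circ)$. By continuity, $X^\circ$ can be chosen so that $K/N$ is at most a numerical multiple of the infimum in the theorem. By the triangle inequality, it is then enough to show that
\begin{equation}\label{eq:goal}
\PP\big(h_\Pi^2(\tilde X,X^\circ)>C(K+t)/N\big)\le\rme^{-t}.
\end{equation}

\noindent\textbf{Control on the observed entries.}
Condition on the indexes and let $H(X)=\sum_{i=1}^Nh^2(Q_{X_i},P_{\omega_i})$. By Lemma~\ref{lem:test} and Proposition~\ref{prop:process} below, with probability at least $1-\rme^{-t}$,
\[
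T(X^\circ,X)\le3H(X^\circ)-\tfrac18H(X)+C_1(\df(X)+t)\qquad\text{for all }X\in\mathcal X.
\]
We fix $\kappa=2C_1$. On this event, $\Upsilon(X^\circ)\le3H(X^\circ)+C_1t+\kappa\df(X^\circ)$. Since $T$ is antisymmetric, we also have
\begin{align*}
\Upsilon(\tilde X^1)&\ge-T(X^\circ,\tilde X^1)-\kappa\df(X^\circ)+\kappa\df(\tilde X^1)\\
&\ge\tfrac18H(\tilde X^1)+C_1\df(\tilde X^1)-3H(X^\circ)-C_1t-\kappa\df(X^\circ).
\end{align*}
Now use $\Upsilon(\tilde X^1)\le\Upsilon(X^\circ)+1$, the bound \eqref{eq:chernoff} for $H(X^\circ)$, and the triangle inequality. With probability at least $1-2\rme^{-t}$, we obtain
\begin{equation}\label{eq:insample}
\sum_{i=1}^Nh^2(\tilde X^1_i,X_i^\circ)+\df(\tilde X^1)\le C_2(K+t),
\end{equation}
where $C_2$ is a numerical constant.

\medskip\noindent\textbf{Control on a fixed set of entries.}
Equip $\mathcal Z=([m_1]\times[m_2])\times[0,1]$ with the product $\bar\Pi$ of $\Pi$ and the Lebesgue measure. Define
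\[
A(X)=\{(\omega,u)\in\mathcal Z:\ h^2(X_\omega,X^\circ_\omega)>u\},\qquad A_j=A(\tilde X^j).
\]
Then $\bar\Pi(A(X))=h_\Pi^2(X,X^\circ)$. Each set $\{x\in I:h^2(x,X_\omega^\circ)\le u\}$ is an interval. By Lemma~\ref{lem:vc}, the class $\{A(X):X\in\mathcal X,\ \df(X)\le C_2(K+t)\}$ therefore has VC dimension at most $V=\lceil10C_2(K+t)\rceil$.

Let $U_1,\dots,U_N$ be independent uniform variables on $[0,1]$, independent of the data. The points $z_i=(\omega_i,U_i)$ are i.i.d.\ with distribution $\bar\Pi$. Given the data, $\#\{i:z_i\in A_1\}$ is a sum of independent Bernoulli variables, whose mean is the sum in \eqref{eq:insample}. Combine \eqref{eq:insample}, \eqref{eq:chernoff}, Lemma~\ref{lem:local} and the inequality $\log_+x\le4x^{1/4}$. For each fixed measurable $B\subset\mathcal Z$ and each $t\ge0$, this gives
\begin{equation}\label{eq:fixedB}
\PP\Big(N\bar\Pi(A_1\cap B)>C\big[K+t+(K+t)^{3/4}(N\bar\Pi(B))^{1/4}\big]\Big)\le4\rme^{-t}.
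\end{equation}

\noindent\textbf{Control of the median.}
If two of three numbers belong to an interval, so does their median. Hence
\[
A(\tilde X)\subset(A_1\cap A_2)\cup(A_1\cap A_3)\cup(A_2\cap A_3).
\]
The sets $A_1,A_2,A_3$ are i.i.d. Applying Lemma~\ref{lem:inter} to the three pairs, with $t+\log3$ in place of $t$, proves \eqref{eq:goal}.\qed

\begin{lemma}\label{lem:test}
For every distribution $P$ on $\RR$ and all $x,x'\in I$,
\[
\int\Big(f_{x,x'}+\frac1{32}f_{x,x'}^2\Big)dP\le3h^2(Q_x,P)-\frac18h^2(Q_{x'},P).
\]
\end{lemma}

\begin{proposition}\label{prop:process}
Fix $X^\circ\in\mathcal X$ and indexes $\omega_1,\dots,\omega_N$, and let $Y_1,\dots,Y_N$ be independent real random variables. Put $u_i(X)=f_{X_i^\circ,X_i}(Y_i)$. There is a numerical constant $C_1$ such that, for each $t\ge0$, with probability at least $1-\rme^{-t}$,
\[
\sum_{i=1}^N\Big(u_i(X)-\EE u_i(X)-\frac1{32}\EE u_i(X)^2\Big)\le C_1(\df(X)+t)\qquad\text{for all }X\in\mathcal X.
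\]
\end{proposition}

\begin{lemma}\label{lem:vc}
Attach to each point $z$ of some set an index $\omega(z)$ and a possibly empty interval $J_z\subset\RR$. For $r\ge1$, the class of sets $\{z:X_{\omega(z)}\in J_z\}$, $\rk(X)\le r$, has VC dimension at most $10rd$. So does the class of their complements.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $\mathcal A$ be a countable class of measurable subsets of $\mathcal Z$, of VC dimension at most an integer $V\ge1$. Let $z_1,\dots,z_N$ be i.i.d.\ with distribution $\bar\Pi$, and let $B$ be a fixed measurable set. With probability at least $1-\rme^{-t}$, all $A\in\mathcal A$ satisfy
\[
N\bar\Pi(A\cap B)\le3\,\#\{i:z_i\in A\}+2V\Big(1+\log_+\frac{2N\bar\Pi(B)}V\Big)+2t.
\]
\end{lemma}

\begin{lemma}\label{lem:inter}
Let $A_1,A_2$ be i.i.d.\ random measurable subsets of $\mathcal Z$ taking countably many values. Suppose that \eqref{eq:fixedB} holds for all $B$ and $t$, with $K\ge1$. Then $\PP(N\bar\Pi(A_1\cap A_2)>C(K+t))\le\rme^{-t}$ for all $t\ge0$.
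\end{lemma}

\begin{proof}
Proposition~\ref{prop:process} is proved in Appendix~\ref{app:process}, and the four lemmas in Appendix~\ref{app:lemmas}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:convex}}\label{sec:proof2}
The normalized error is at most $4\gamma^2$, so we may assume $n\ge m$. Put
\[
D=\frac{\nu n}m\ge1,\qquad\Lambda=11\sqrt D,\qquad v=\gamma+\frac{\delta_\gamma}{\siglo^2},\qquad\xi_i=Y_i-G'(\tX_i).
\]
Note that $n\lambda=8\delta_\gamma\Lambda$. Write $S(\Delta)=\sum_{i=1}^n\Delta_i^2$. For $a>0$ and $z\in\RR^n$ define
\begin{equation}\label{eq:F}
F_a(z)=\sup_{\|\Delta\|_\infty\le2\gamma}\Big\{\sum_{i=1}^nz_i\Delta_i-\Lambda\nuc\Delta-\frac{S(\Delta)}a\Big\}.
\end{equation}

\noindent\textbf{Control of the noise.}
Let $\hat\Delta=\hat X-\tX$. The definition of $\hat X$ and H\ref{H1} give
\[
\frac{\siglo^2}2S(\hat\Delta)\le\sum_i\xi_i\hat\Delta_i+8\delta_\gamma\Lambda\big(\nuc\tX-\nuc{\hat X}\big).
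\]
Let $\Delta^\perp$ be obtained by projecting $\hat\Delta$, on the left and on the right, onto the orthogonal complements of the singular spaces of $\tX$. Let $\Delta^\parallel=\hat\Delta-\Delta^\perp$. Then $\nuc{\tX+\Delta^\perp}=\nuc\tX+\nuc{\Delta^\perp}$, $\rk(\Delta^\parallel)\le2r$ and $\fro{\Delta^\parallel}\le\fro{\hat\Delta}$. Therefore
\[
\nuc\tX-\nuc{\hat X}\le\nuc{\Delta^\parallel}-\nuc{\Delta^\perp}\le2\sqrt{2r}\,\fro{\hat\Delta}-\nuc{\hat\Delta}.
\]
Apply Lemma~\ref{lem:F} below with $a=16\delta_\gamma/\siglo^2$. By Markov's inequality, with probability at least $1-\rme^{-d}$,
\[
\sum_i\xi_i\hat\Delta_i\le4\delta_\gamma\Lambda\nuc{\hat\Delta}+\frac{\siglo^2}4S(\hat\Delta)+C\delta_\gamma vd.
\]
Together, the last three displays yield
\begin{equation}\label{eq:basic}
\frac{\siglo^2}4S(\hat\Delta)+4\delta_\gamma\Lambda\nuc{\hat\Delta}\le C\delta_\gamma\big(\Lambda\sqrt r\,\fro{\hat\Delta}+vd\big).
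\end{equation}

\noindent\textbf{Control of the sampling.}
All suprema here are over $\|\Delta\|_\infty\le2\gamma$. Let
\[
Z=\sup\Big\{n\sum_\omega\pi_\omega\Delta_\omega^2-3S(\Delta)-16\gamma\Lambda\nuc\Delta\Big\}.
\]
Let $S'$ be the analogue of $S$ for an independent copy of the indexes, and write $S'-3S=2(S'-S)-(S'+S)$. For convex increasing $\phi$, Jensen's inequality and symmetrization give the first inequality in
\[
\EE\phi(Z)\le\EE\phi\Big(2\sup\Big\{2\sum_i\varepsilon_i\Delta_i^2-S(\Delta)-8\gamma\Lambda\nuc\Delta\Big\}\Big)\le\EE\phi\big(16\gamma F_{8\gamma}(\varepsilon)\big).
\]
The second inequality is the contraction principle, applied to one coordinate at a time, since $x\mapsto x^2$ is $4\gamma$-Lipschitz on $[-2\gamma,2\gamma]$. We use it in the following form \citep[proof of Theorem~4.12]{LT91}: if $\mathcal T\subset\RR^2$ is bounded and $\psi$ is $1$-Lipschitz with $\psi(0)=0$, then $\EE\phi(\sup_{\mathcal T}\{t_1+\varepsilon_1\psi(t_2)\})\le\EE\phi(\sup_{\mathcal T}\{t_1+\varepsilon_1t_2\})$.

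By Lemma~\ref{lem:F}, $Z\le C\gamma^2d$ with probability at least $1-\rme^{-d}$. Multiply \eqref{eq:basic} by $12v/\delta_\gamma$ and use H\ref{H2}. With $e^2=\fro{\hat\Delta}^2/(m_1m_2)$, we get
\[
\frac{ne^2}\mu\le3S(\hat\Delta)+16\gamma\Lambda\nuc{\hat\Delta}+Z\le Cv\sqrt{\nu nrM}\,e+Cv^2d.
\]
Hence $e^2\le C\mu^2\nu v^2rM/n$.\qed

\begin{lemma}\label{lem:F}
Assume H\ref{H3}, H\ref{H4} and $n\ge m$. For every $a>0$, both $z=\varepsilon$ and $z=\xi/(4\delta_\gamma)$ satisfy
\[
\EE\exp\Big(\frac{F_a(z)}{72(\gamma+a)}\Big)\le\rme^{2d}.
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:F}.\end{proof}

\subsection{Proof of Theorem~\ref{th:low}}\label{sec:proof3}
We use Assouad's method. The matrices have repeated columns as in \citet{KLT11}, but we let the number of repetitions vary.

Assume $m_1=M$ and $m_2=m$, and take $\mu=1$ in case (i). Let $\Pi$ be the mixture of the uniform distribution, with weight $1/\mu$, and of the point mass at $(1,1)$. Fix $x\ne x'$ in $I$ and put $\eta=h^2(x,x')$. Let $B_1,\dots,B_r\subset[m]$ be disjoint non-empty sets of columns such that
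\begin{equation}\label{eq:blocks}
n|B_j|\eta\le2\mu Mm.
\end{equation}
To each family of bits $(\tau_{kj})$, $2\le k\le M$, $j\in[r]$, associate the following matrix. On $\{k\}\times B_j$ it equals $x$ or $x'$ according to $\tau_{kj}$. On $\{1\}\times B_j$ it equals $x$. It vanishes on the remaining columns, if there are any. Its rank is at most $r$.

Consider two families that differ only in the bit $\tau_{kj}$. For one observation, the Hellinger affinity between the two distributions is $1-y$, where $y=|B_j|\eta/(\mu Mm)\le\min\{1/2,2/n\}$. For $n$ observations it is $(1-y)^n\ge4^{-ny}\ge1/16$. The two error probabilities of any test sum to at least half the squared affinity, hence to at least $2^{-9}$. Under the uniform prior, any decoder thus errs on each bit with probability at least $2^{-10}$. So, with probability at least $2^{-11}$, it errs on at least $2^{-11}r(M-1)$ bits.

Let $\mathsf d$ be the metric $h$ in case (i), and the usual distance in case (ii). Given an estimator, decode $\tau_{kj}$ by choosing whichever of $x$ and $x'$ minimizes the sum of the squared distances to the estimator over $\{k\}\times B_j$. By the triangle inequality, a wrong bit contributes at least $|B_j|\mathsf d^2(x,x')/4$ to the total squared error. With probability at least $2^{-11}$, the average squared error per entry is therefore at least
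\[
c\,\frac{r\min_j|B_j|}m\,\mathsf d^2(x,x').
\]

For (i), partition $[m]$ into $r$ sets with sizes in $[m/(2r),2m/r]$. By continuity, we can choose $x$ and $x'$ with $\eta=\min\{h_I^2/2,rM/n\}$. Then \eqref{eq:blocks} holds and the claim follows.

For (ii), take a pair with $\eta\le\mu Mm/n$ which attains at least half of $\Psi_*$. Then $\beta=\min\{m/r,\ \mu Mm/(n\eta)\}\ge1$, and sets of size $\lfloor\beta\rfloor\ge\beta/2$ satisfy \eqref{eq:blocks}. The error is at least $c(x-x')^2\min\{1,\mu rM/(n\eta)\}\ge c\Psi_*/2$.\qed

\appendix

\section{Proof of Proposition~\ref{prop:process}}\label{app:process}
We first prove the covering bound announced in the introduction. The covering bounds of \citet{ZK23} for polynomial images in $\RR^N$ have a term $\ell\log N$ in the entropy, where $\ell$ is the number of variables. We must avoid that term, and we must also allow some coordinates to be arbitrarily large. Our argument is a dimension count, in the spirit of the zero-pattern bound of \citet{RBG01} and of rank bounds for nearly orthogonal vectors \citep{Alon09}. Write
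\[
\chi(b)=\frac{|b|}{\sqrt{1+b^2}}=|\sin(\arctan b)|.
\]

\begin{lemma}\label{lem:poly}
Let $p_1,\dots,p_N$ be real polynomials of degree at most $2$ in $\ell$ variables. Let $s\ge\ell$ and $0<\epsilon\le1$. Consider a finite set of vectors $(\chi(p_i(\theta)))_{i\le N}$, $\theta\in\RR^\ell$, with norms at most $\sqrt s$ and pairwise distances at least $\epsilon\sqrt s$. This set has at most $(1000\,s/(\ell\epsilon^4))^\ell$ elements.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_{\mathsf N}$ be parameters of these vectors. Put $L=\lceil16\epsilon^{-4}\rceil$ and $y=Ls/\ell\ge16\epsilon^{-4}$. Repeat each polynomial $L$ times to get a list $p_1,\dots,p_{NL}$, and let $\alpha_i(\theta)=\arctan p_i(\theta)$. Define a unit vector $\Phi(\theta)$, indexed by the subsets $J\subset[NL]$, by
\[
\Phi(\theta)_J=\prod_{i\in J}\sin\alpha_i(\theta)\prod_{i\notin J}\cos\alpha_i(\theta)=\Big(\prod_{i=1}^{NL}\cos\alpha_i(\theta)\Big)\prod_{i\in J}p_i(\theta).
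\]

The vectors $\Phi(\theta_j)$ are nearly orthogonal. Indeed, $|\cos x|\le\exp(-\frac12\sin^2x)$ and $|\sin(\alpha-\alpha')|\ge\big||\sin\alpha|-|\sin\alpha'|\big|$. For $j\ne k$, this gives
\[
|\langle\Phi(\theta_j),\Phi(\theta_k)\rangle|=\prod_{i=1}^{NL}|\cos(\alpha_i(\theta_j)-\alpha_i(\theta_k))|\le\rme^{-L\epsilon^2s/2}\le\rme^{-2\ell\sqrt y}.
\]
Their Gram matrix thus has operator norm at most $1+\mathsf N\rme^{-2\ell\sqrt y}$.

They also have large projections onto a common subspace. Consider the polynomial map whose $J$-th coordinate is $\prod_{i\in J}p_i(\theta)$ if $|J|\le2Ls$, and $0$ otherwise. It has degree at most $4Ls$. Its values lie in the span $\mathcal V$ of its coefficient vectors, and
\[
\dim\mathcal V\le\binom{\ell+\lfloor4Ls\rfloor}{\ell}\le(\rme(1+4y))^\ell\le\tfrac14(55y)^\ell.
\]
In particular, the truncation of $\Phi(\theta_j)$ to $|J|\le2Ls$ belongs to $\mathcal V$. The numbers $\Phi(\theta_j)_J^2$ form the distribution of a random set of expected size $\sum_i\sin^2\alpha_i(\theta_j)\le Ls$. By Markov's inequality, the truncation has squared norm at least $1/2$. Hence so does the orthogonal projection $P_{\mathcal V}\Phi(\theta_j)$.

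The matrix $\sum_j\Phi(\theta_j)\Phi(\theta_j)^\top$ has the same operator norm as the Gram matrix. Consequently,
\[
\frac{\mathsf N}2\le\tr\Big(P_{\mathcal V}\sum_j\Phi(\theta_j)\Phi(\theta_j)^\top\Big)\le\frac{(55y)^\ell}4\big(1+\mathsf N\rme^{-2\ell\sqrt y}\big)\le\frac{(55y)^\ell}4+\frac{\mathsf N}4,
\]
because $55y\le\rme^{2\sqrt y}$ for $y\ge16$. So $\mathsf N\le(55y)^\ell$, and $y\le17s/(\ell\epsilon^4)$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:process}]
Fix $r\ge1$ and put $\ell=rd$. In this proof $X$ ranges over the elements of $\mathcal X$ of rank at most $r$. Let $Z_r$ be the supremum over $X$ of the sum in the proposition. It suffices to prove
\begin{equation}\label{eq:mgf}
\EE\rme^{cZ_r}\le\rme^{C\ell}.
\end{equation}
Indeed, this gives $\PP(cZ_r>C\ell+r+t)\le\rme^{-r-t}$, and we can sum over $r$.

\medskip\noindent\textbf{Symmetrization.}
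We use an offset process, as in \citet{LRS15}. Let $(Y_i')$ be an independent copy of $(Y_i)$. Omitting the argument $X$, put
\[
v_i=f_{X_i^\circ,X_i}(Y_i'),\qquad w_i=(u_i-v_i)\Big(1+\frac{u_i+v_i}{64}\Big),\qquad S=\sum_i(u_i^2+v_i^2).
\]
Then $\sum_i(u_i-v_i-v_i^2/32)=\sum_iw_i-S/64$. Exchanging $Y_i$ and $Y_i'$ changes the sign of $w_i$ and preserves $S$. By Jensen's inequality,
\[
\EE\rme^{cZ_r}\le\EE\rme^{cZ'},\qquad\text{where }Z'=\sup_X\{\langle\varepsilon,w\rangle-S/64\}.
\]
From now on we condition on $(Y_i)$ and $(Y_i')$.

\medskip\noindent\textbf{Entropy.}
For $s\ge\ell$, the set $\mathcal W_s=\{w(X):S(X)\le s\}\cup\{0\}$ lies in the ball of radius $2\sqrt s$. We claim that its Euclidean covering numbers satisfy
\begin{equation}\label{eq:entropy}
\log\mathcal N(\mathcal W_s,11\epsilon\sqrt s)\le C\ell\log\frac{2s}{\ell\epsilon},\qquad0<\epsilon\le1.
\end{equation}
The arguments of $\tanh$ in $u_i$ and $v_i$ differ by
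\[
b_i=\tfrac14(X_i-X_i^\circ)(Y_i-Y_i'),
\]
which does not involve $G$. Write $X=UV^\top$, where $U$ and $V$ have $r$ columns. Each $b_i$ is then a polynomial of degree at most $2$ in $\ell$ variables. The identity $u_i-v_i=(1-u_iv_i)\tanh b_i$ gives $w_i=\tau_ig_i$, where
\[
\tau_i=|\tanh b_i|,\qquad g_i=\sgn(b_i)(1-u_iv_i)\Big(1+\frac{u_i+v_i}{64}\Big)\in[-3,3].
\]

We first cover the vectors $\tau$. Since $|\sinh b|\ge|b|$ and $|\tanh|$ is subadditive, we have $\chi(b_i)\le\tau_i\le|u_i|+|v_i|$. So both $(\chi(b_i))_i$ and $\tau$ have norm at most $\sqrt{2s}$ when $S\le s$. Moreover, $|\tanh b|$ is a $\frac32$-Lipschitz function of $\chi(b)$, because the derivative is
\[
\frac{(1+b^2)^{3/2}}{\cosh^2b}\le\frac{1+3b^2/2+3b^4/8}{1+b^2+b^4/3}\le\frac32.
\]
Apply Lemma~\ref{lem:poly}, with $2s$ in place of $s$, and take a maximal separated set. We obtain at most $(2000s/(\ell\epsilon^4))^\ell$ vectors $\tau^*$ of norm at most $\sqrt{2s}$. Each $\tau(X)$ with $S(X)\le s$ is within $3\epsilon\sqrt s$ of one of them.

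We next cover the vectors $g$. The quantity $\sgn b_i$ is monotone in $X_i$. Each of $u_i$ and $v_i$ is an increasing function of a concave function of $X_i$, a property also used by \citet{BC20}. The superlevel sets of these three functions of $X_i$ are therefore intervals. By Lemma~\ref{lem:vc}, the three classes of functions $i\mapsto\sgn b_i$, $i\mapsto u_i$ and $i\mapsto v_i$ have subgraphs of VC dimension at most $10\ell$. For every probability measure, such a class of $[-1,1]$-valued functions has an $\epsilon$-net in $L^2$ of size at most $(C/\epsilon)^{C\ell}$ \citep[Theorem~2.6.7]{VW96}. The same holds for the class of the vectors $g$, since $g_i$ is a fixed Lipschitz function of $(\sgn b_i,u_i,v_i)\in[-1,1]^3$.

For each $\tau^*$, take such a net for the probability measure on $[N]$ with weights $(\tau_i^*)^2/\|\tau^*\|^2$. If $\tau^*=0$, any measure will do. Given $X$ with $S(X)\le s$, we can then choose $\tau^*$ and an element $g^*$ of its net such that, with coordinatewise products,
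\[
\|\tau g-\tau^*g^*\|\le3\|\tau-\tau^*\|+\|\tau^*(g-g^*)\|\le9\epsilon\sqrt s+\epsilon\sqrt{2s}\le11\epsilon\sqrt s.
\]
This proves \eqref{eq:entropy}.

\medskip\noindent\textbf{Chaining and peeling.}
We use Dudley's inequality \citep[Theorem~8.1.6]{V18}. If $\mathcal W$ contains $0$ and lies in the ball of radius $R$, then with probability at least $1-2\rme^{-z}$,
\[
\sup_{w\in\mathcal W}\langle\varepsilon,w\rangle\le C\int_0^R\sqrt{\log\mathcal N(\mathcal W,x)}\,dx+CR\sqrt z.
\]
Apply it to $\mathcal W_{s_j}$, with $s_j=2^j\ell$ and $z=t+j+2$. By \eqref{eq:entropy} and a union bound, with probability at least $1-\rme^{-t}$,
\[
\sup_{w\in\mathcal W_{s_j}}\langle\varepsilon,w\rangle\le C\sqrt{s_j(\ell(j+1)+t)}\qquad\text{for all }j\ge0.
\]
Given $X$, let $j\ge0$ be the smallest integer with $S(X)\le s_j$. Then $S(X)\ge(s_j-\ell)/2$, so on this event
\begin{align*}
\langle\varepsilon,w\rangle-\frac S{64}&\le C\sqrt{s_j(\ell(j+1)+t)}-\frac{s_j-\ell}{128}\\
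&\le C(\ell(j+1)+t)-\frac{2^j\ell}{256}\le C(\ell+t).
\end{align*}
Thus $\PP(Z'>C(\ell+t))\le\rme^{-t}$ for all $t\ge0$. Integrating this tail bound gives \eqref{eq:mgf}.
\end{proof}

\section{Proof of Lemmas~\ref{lem:test}, \ref{lem:vc}, \ref{lem:local} and \ref{lem:inter}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Inequalities of this form are due to \citet{BB18}; we include a short proof. Let $a$, $b$ and $p$ be the square roots of the densities of $Q_x$, $Q_{x'}$ and $P$ with respect to a common dominating measure. Put $q=(a+b)/2$, $A=\|p-a\|$ and $B=\|p-b\|$. The function $f=f_{x,x'}$ satisfies $|f|\le1$ and $2fq=b-a$. Hence $\int fq^2=0$ and $\int2fq(p-q)=(A^2-B^2)/2$. Since $\|p-q\|\le(A+B)/2$, expanding $p^2$ around $q$ gives
\[
\int fp^2\le\frac{A^2-B^2}2+\frac{(A+B)^2}4\le\frac54A^2-\frac18B^2.
\]
Also $\|fp\|\le\|fq\|+\|p-q\|\le A+B$, so $\int f^2p^2\le2A^2+2B^2$. We conclude with $A^2=2h^2(Q_x,P)$ and $B^2=2h^2(Q_{x'},P)$.
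\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vc}]
We follow \citet{SAJ04}. Warren's theorem, in the form given by \citet{Alon95}, states that $k\ge\ell$ real polynomials of degree at most $2$ in $\ell$ variables have at most $(16\rme k/\ell)^\ell$ sign patterns in $\{-1,0,1\}^k$. Factorize $X$ with $\ell=rd$ variables. Whether $X_{\omega(z)}\in J_z$ is determined by the signs of two such polynomials. If $V\ge\ell$ points are shattered, then $2^{V/\ell}\le32\rme V/\ell$. This forces $V<10\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $(z_i')$ be an independent copy of $(z_i)$. Let $a_i$ and $a_i'$ be the indicators of $z_i\in A\cap B$ and $z_i'\in A\cap B$. By Jensen's inequality and symmetrization,
\[
\EE\sup_A\exp\Big(\frac12\Big[N\bar\Pi(A\cap B)-3\sum_ia_i\Big]\Big)\le\EE\sup_A\exp\Big(\sum_i\varepsilon_i(a_i'-a_i)-\frac12\sum_i(a_i+a_i')\Big).
\]
For fixed $(a_i,a_i')_i$, the exponential on the right has mean at most $1$ over $\varepsilon$. So the right-hand side is at most the expected number of distinct vectors $(a_i,a_i')_i$. Let $N_B$ be the number of the $2N$ points that fall in $B$, and let $x=2N\bar\Pi(B)$. By Sauer's lemma, this expected number is at most
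\[
\sum_{j=0}^V\EE\binom{N_B}j\le\sum_{j=0}^V\frac{x^j}{j!}\le\rme^V\Big(1\vee\frac xV\Big)^V.
\]
Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inter}]
We adapt the analysis of the majority vote of three classifiers. The one-point estimate is due to \citet{AHLZ24}, and the passage to higher moments follows \citet{RZ26}.

Let $E$ be an event of positive probability. Put $K_E=K+\log(1/\PP(E))$ and $p(z)=\PP(z\in A_1\mid E)$. Apply \eqref{eq:fixedB} with $t+\log(1/\PP(E))$ in place of $t$. The conditional failure probability is then at most $4\rme^{-t}$. Integrating over $t$ gives
\[
N\int_Bp\,d\bar\Pi\le C\big[K_E+K_E^{3/4}(N\bar\Pi(B))^{1/4}\big].
\]
For $B=\{p>y\}$ with $0<y\le1$, the left-hand side is at least $yN\bar\Pi(B)$. Hence $N\bar\Pi(p>y)\le CK_Ey^{-4/3}$, and
\begin{equation}\label{eq:onepoint}
\int p^{3/2}\,d\bar\Pi=\frac32\int_0^1y^{1/2}\,\bar\Pi(p>y)\,dy\le\frac{CK_E}N.
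\end{equation}

Fix an integer $q\ge1$. For $0\le j\le q$, define
\[
p_j(z_1,\dots,z_j)=\PP(z_1,\dots,z_j\in A_1),\qquad\beta_j=\frac32+\frac j{2q},\qquad M_j=\int p_j^{\beta_j}\,d\bar\Pi^{\otimes j},
\]
with $p_0=M_0=1$. When $p_j>0$, apply \eqref{eq:onepoint} to $E=\{z_1,\dots,z_j\in A_1\}$. Since $\beta_{j+1}\ge3/2$ and $x^{1/(2q)}\log(1/x)\le2q$ on $(0,1]$,
\[
M_{j+1}\le\frac CN\int_{\{p_j>0\}}p_j^{\beta_{j+1}}\Big(K+\log\frac1{p_j}\Big)d\bar\Pi^{\otimes j}\le\frac{C(K+2q)}NM_j.
\]
By independence and Fubini's theorem, $\EE[\bar\Pi(A_1\cap A_2)^q]=M_q\le(C(K+2q)/N)^q$. Markov's inequality with $q=\lceil t\rceil\vee1$ gives the result.
\end{proof}

\section{Proof of Lemma~\ref{lem:F}}\label{app:F}
We need a small ball estimate for Gaussian matrices. The idea of tilting by a determinant comes from the work of \citet{AS26} on the Matrix Spencer conjecture; see also \citet{BK26}. For independent entries the argument is short, and we give it in full.

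\begin{lemma}\label{lem:smallball}
Let $Z$ be an $m_1\times m_2$ matrix with independent centered Gaussian entries. Suppose that the variances sum to at most $\sigma^2>0$ along every row and every column. Then $\PP(\op Z<3\sigma)\ge\rme^{-2d}$.
\end{lemma}

\begin{proof}
Assume $\sigma=1$, and let $W=\left(\begin{smallmatrix}0&Z\\Z^\top&0\end{smallmatrix}\right)$. Write $W=W(g)$, with $W_{jk}=\sqrt{b_{jk}}\,g_{jk}$. Here the variables $g_{jk}=g_{kj}$, $j<k$, are independent standard Gaussians, $b_{jj}=0$ and $\sum_kb_{jk}\le1$. For $0\le t\le1/3$, define on the open convex set $\{g:t\op W<1\}$
\[
R=(\mathrm{Id}-tW)^{-1},\qquad\phi_t=\det(\mathrm{Id}-tW)^4=\prod_j(1-t^2s_j^2)^4,
\]
where $s_1\ge s_2\ge\cdots$ are the singular values of $Z$. Set $\phi_t=0$ outside this set. Let $\EE_t$ denote the expectation under the Gaussian measure reweighted by $\phi_t/\EE\phi_t$.

Since $\op R\le2/(1-t^2s_1^2)$, the function $\phi_t\op R^2$ is bounded and tends to $0$ at the boundary. So $\phi_t$ and $\phi_tR$, extended by zero, are $C^1$ in $(t,g)$, with derivatives of at most linear growth. This justifies the differentiation and the integration by parts below.

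The reweighted measure has density proportional to $\rme^{-V}$, where $V=\|g\|^2/2-\log\phi_t$. In a direction $x$, with $H=W(x)$,
\[
\partial_x^2V=\|x\|^2+4t^2\fro{R^{1/2}HR^{1/2}}^2,\qquad|\partial_xR_{jj}|=t|(RHR)_{jj}|\le tR_{jj}\fro{R^{1/2}HR^{1/2}}.
\]
The inequality of \citet{BL76} states that $\operatorname{Var}_tf\le\EE_t\langle(\nabla^2V)^{-1}\nabla f,\nabla f\rangle$. Here it gives $\operatorname{Var}_tR_{jj}\le\frac14\EE_tR_{jj}^2$. Therefore $\EE_tR_{jj}^2\le\frac43\varrho(t)^2$, where $\varrho(t)=\max_j\EE_tR_{jj}$.

Next, $R=\mathrm{Id}+tWR$, and
\[
\frac{\partial R_{kj}}{\partial g_{jk}}=t\sqrt{b_{jk}}\,(R_{jj}R_{kk}+R_{jk}^2),\qquad\frac{\partial\log\phi_t}{\partial g_{jk}}=-8t\sqrt{b_{jk}}\,R_{jk}.
\]
Gaussian integration by parts and the Cauchy--Schwarz inequality yield
\[
\EE_tR_{jj}=1+t^2\sum_kb_{jk}\,\EE_t[R_{jj}R_{kk}-7R_{jk}^2]\le1+\frac43t^2\varrho(t)^2.
\]
This excludes $\varrho(t)=2$ for $t\le1/3$. As $\varrho$ is continuous and $\varrho(0)=1$, we have $\varrho<2$ on $[0,1/3]$. Hence $\EE_tR_{jj}\le1+16t^2/3$, and
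\[
\frac{\mathrm d}{\mathrm dt}\log\EE\phi_t=-\frac4t\,\EE_t\tr(R-\mathrm{Id})\ge-\frac{64}3\,td.
\]
Integrating gives $\PP(\op Z<3)\ge\EE\phi_{1/3}\ge\rme^{-32d/27}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:F}]
Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ with density $\frac12\rme^{-|x|}$, independent of the data.

\medskip\noindent\textbf{Reduction to $z=\zeta$.}
Condition on the indexes, and let $\phi:\RR\to\RR$ be convex. Since $\EE|\zeta_i|=1$, Jensen's inequality gives $\EE\phi(\varepsilon_i)\le\EE\phi(\zeta_i)$. By H\ref{H4}, $|\xi_i|/\delta_\gamma$ is stochastically dominated by $1+|\zeta_i|$. Also, $\xi_i$ is centered, and $s\mapsto\EE\phi(\varepsilon_is)$ is non-decreasing on $\RR_+$. By symmetrization and convexity,
\[
\EE\phi\Big(\frac{\xi_i}{4\delta_\gamma}\Big)\le\EE\phi\Big(\frac{\varepsilon_i|\xi_i|}{2\delta_\gamma}\Big)\le\EE\phi\Big(\frac{\varepsilon_i(1+|\zeta_i|)}2\Big)\le\frac{\EE\phi(\varepsilon_i)+\EE\phi(\zeta_i)}2\le\EE\phi(\zeta_i).
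\]
The function $\exp(F_a/(72(\gamma+a)))$ is convex by \eqref{eq:F}. Replacing one coordinate at a time, it is enough to treat $z=\zeta$.

\medskip\noindent\textbf{Trimming.}
We trim over-represented rows and columns, an idea used by \citet{KMO10}, but only inside the proof. Let $\mathcal K$ be the set of observations that are among the first $\lceil2D\rceil\le3D$ both in their row and in their column. Let $T=n-|\mathcal K|$. Then $T\le T_{\rm row}+T_{\rm col}$, where
\[
T_{\rm row}=\max_{J\subset[m_1]}(N_J-2D|J|),
\]
$N_J$ counts the observations in the rows of $J$, and $T_{\rm col}$ is defined similarly. By H\ref{H3}, $\EE\rme^{N_J}\le\rme^{2D|J|}$. Hence $\EE\rme^{T_{\rm row}}\le2^{m_1}$, and likewise $\EE\rme^{T_{\rm col}}\le2^{m_2}$. With $\Sigma=\sum_{i\notin\mathcal K}|\zeta_i|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trim}
\EE\rme^{\Sigma/4}=\EE(4/3)^T\le\EE\rme^{T/2}\le2^{d/2}.
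\end{equation}

\noindent\textbf{Correction of the score.}
Condition on the indexes. Let $E_i$ be the matrix with a one at $\omega_i$ and zeros elsewhere, and let
\[
\mathcal C=\Big\{z\in\RR^n:\ \Big\|\sum_{i\in\mathcal K}z_iE_i\Big\|_{\sigma,\infty}\le\Lambda\Big\}.
\]
We may write $\zeta_i=\sqrt{2\eta_i}\,g_i$, with independent standard exponential variables $\eta_i$ and standard Gaussian variables $g_i$. In a given row or column, the sum of the $2\eta_i$ with $i\in\mathcal K$ is at most $12D$ with probability at least $1/2$, by Markov's inequality. These $d$ events are decreasing in $(\eta_i)$. By Harris' inequality they hold simultaneously with probability at least $2^{-d}$. Since $3\sqrt{12D}\le\Lambda$, Lemma~\ref{lem:smallball} gives $\PP(\zeta\in\mathcal C)\ge\rme^{-3d}$.

Let $\mathbb B_1$ and $\mathbb B_2$ be the unit balls of $\ell_1^n$ and $\ell_2^n$. Talagrand's inequality for the exponential measure, in the form of \citet{Maurey91}, states that for $u>0$
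\[
\PP\big(\zeta\notin\mathcal C+6\sqrt u\,\mathbb B_2+9u\,\mathbb B_1\big)\le\frac{\rme^{-u}}{\PP(\zeta\in\mathcal C)}\le\rme^{3d-u}.
\]
If $\zeta$ belongs to this enlarged set, then every $\Delta$ with $\|\Delta\|_\infty\le2\gamma$ satisfies
\[
\sum_{i\in\mathcal K}\zeta_i\Delta_i\le\Lambda\nuc\Delta+6\sqrt{uS(\Delta)}+18\gamma u\le\Lambda\nuc\Delta+\frac{S(\Delta)}a+18(\gamma+a)u.
\]
Thus $U=(F_a(\zeta)-2\gamma\Sigma)/(18(\gamma+a))$ satisfies $\PP(U>u)\le\rme^{3d-u}$, and so $\EE\rme^{U/2}\le2\rme^{3d/2}$. Finally, $F_a(\zeta)/(72(\gamma+a))\le U/4+\Sigma/8$. By \eqref{eq:trim} and the Cauchy--Schwarz inequality,
\[
\EE\exp\Big(\frac{F_a(\zeta)}{72(\gamma+a)}\Big)\le\big(2\rme^{3d/2}\,2^{d/2}\big)^{1/2}\le\rme^{2d}.\qedhere
\]
\end{proof}

\end{document}
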